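\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{hy}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
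\newcommand{\m}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\pf}{\mathbf{pf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ad}{\mathrm{ad}^0}

\begin{document}

\title{The equivariant anticyclotomic main conjectures for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, let $K$ be an imaginary quadratic field whose discriminant $D_K$ is prime to $N$, and let $p$ be a prime of good reduction for $E$. Write $K_\infty$ for the anticyclotomic $\Z_p$-extension of $K$. This article proves the main conjectures for $E$, in equivariant form, over the towers $FK_\infty$, where $F$ is the maximal $p$-extension of $K$ inside a ring class field of \emph{arbitrary} conductor prime to $Np$. The prime $p$ may be ordinary or supersingular for $E$, and split or inert in $K$.

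Write $N=N^+N^-$, with $N^+$ a product of split primes and $N^-$ a squarefree product of inert primes. If $N^-$ has an odd number of prime factors (the \emph{definite} case), the main conjecture describes a Selmer module by means of a $p$-adic $L$-function built from Gross points \cite{BD96}. Otherwise (the \emph{indefinite} case) it does so by means of a Heegner class \cite{PR}. We abbreviate the two conjectures to DAMC and IAMC. At a supersingular prime each of them comes in two versions, indexed by a sign $\varepsilon=\pm$. At an ordinary prime we put $\varepsilon=\emptyset$.

Consider first the case $F=K$. One divisibility in the DAMC is due to Bertolini--Darmon \cite{BD05} at ordinary primes and to Darmon--Iovita \cite{DI} at split supersingular primes. Howard \cite{How} turned their method into the theory of bipartite Euler systems, which was applied to the IAMC in \cite{BCK,BBL,Sw}. Bertolini--Longo--Venerucci \cite[Theorem A]{BLV} prove both conjectures, as equalities of characteristic ideals, with one exception. When $p$ is supersingular and inert and $\varepsilon=+$, which they call the \emph{exceptional} case, they obtain one divisibility; see also \cite{LZ}. Refinements concerning Fitting ideals in the tower $K_\infty/K$ are given in \cite{Kim,DLV}.

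Suppose now that $F\neq K$. The Iwasawa algebra is no longer normal, and an equivariant main conjecture records congruences between the characters of $\Gal(F/K)$ which characteristic ideals do not see. In the indefinite case Castella--Sano \cite{CS} formulate such a conjecture and establish cases of it, for $p$ ordinary and split in $K$ and under an admissibility condition on the conductor. The usual passage from characters to group rings, as in \cite{BG}, requires the vanishing of a $\mu$-invariant. It breaks down if $F$ is ramified at a \emph{Kolyvagin prime}, that is, at an inert prime $q$ with $a_q\equiv q+1\equiv0\pmod p$. Such a prime splits completely in $K_\infty/K$ and its Euler factor is divisible by $p$, so the relevant $\mu$-invariant is positive. Treating these primes is the main point of this article.

We keep throughout the assumptions of \cite{BLV}. Let $T$ be the $p$-adic Tate module of $E$, let $\bar\rho$ be the representation of $G_\Q$ on $E[p]$, and let $h_K$ and $\epsilon_K$ be the class number and the quadratic character of $K$.

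\begin{hy}\label{hyp}\hfill
\begin{enumerate}
\item $p\geq5$ and $p\nmid ND_Kh_K$.
\item $\bar\rho$ has image $\mathrm{GL}_2(\F_p)$.
\item $N^-$ is squarefree, and $\bar\rho$ is ramified at each prime $w\mid N^-$ with $w^2\equiv1\pmod p$.
\item At each prime $w\mid N^+$, $\bar\rho$ is ramified and $E(\Q_w)[p]=0$.
\item If $p$ is ordinary, then $a_p$ is congruent modulo $p$ neither to $1$ nor to $\epsilon_K(p)$.
\end{enumerate}
\end{hy}

Let $c$ be a squarefree product of primes $q\nmid NpD_K$ with $q\equiv\epsilon_K(q)\pmod p$, and let $F$ be the maximal $p$-extension of $K$ in the ring class field $K[c]$. All the fields $F$ mentioned above arise in this way. Put
\[
F_\infty=FK_\infty,\qquad G=\Gal(F/K),\qquad \Gamma=\Gal(K_\infty/K),\qquad \Lambda=\Z_p[\![G\times\Gamma]\!].
\]

\begin{definition}
An \emph{orientation} of $c$ is the choice of a prime $\fq$ of $K$ above each split $q\mid c$, and of a root $\alpha_q\in\Z_p$ of $X^2-a_qX+q$ for each Kolyvagin prime $q\mid c$. Reversing all the choices gives the \emph{opposite} orientation, indicated by a star.
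\end{definition}

Fix an orientation. Section \ref{sec:selmer} attaches to it self-dual local conditions of Greenberg type at the primes dividing $c$. They give a compact Selmer group $\mathfrak{Sel}^\varepsilon(F_\infty)$ and the Pontrjagin dual $\mathfrak X^\varepsilon(F_\infty)$ of a discrete one, both taken in the extended sense of Nekov\'a\v r \cite{Nek06}. Section \ref{sec:classes} defines a square-root $p$-adic $L$-function $\cL^\varepsilon\in\Lambda$ in the definite case, and a Heegner class $\kappa^\varepsilon$ over $F_\infty$ in the indefinite case. For an alternating matrix $A$ of odd size, let $\pf(A)$ be the vector whose $i$-th entry is $(-1)^{i+1}$ times the Pfaffian of $A$ with the $i$-th row and column removed.

\begin{theoremA}[Equivariant DAMC \& IAMC]
For every $c$ and every $\varepsilon$, there are an alternating matrix $A$ over $\Lambda$, a unit $u\in\Lambda^\times$ and an exact sequence
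\[
0\longrightarrow\mathfrak{Sel}^\varepsilon(F_\infty)\longrightarrow\Lambda^k\xrightarrow{\ A\ }\Lambda^k\longrightarrow\mathfrak X^\varepsilon(F_\infty)\longrightarrow0
\]
with the following properties.
\begin{enumerate}
\item In the definite case $k$ is even and $\cL^\varepsilon=u\cdot\Pf(A)$. In particular $\Fitt_\Lambda(\mathfrak X^\varepsilon(F_\infty))=(\cL^\varepsilon)^2$.
\item In the indefinite case $k$ is odd, $\kappa^\varepsilon$ belongs to $\mathfrak{Sel}^\varepsilon(F_\infty)$, and $\kappa^\varepsilon=u\cdot\pf(A)$.
\end{enumerate}
\end{theoremA}

For $c=1$ our objects are those of \cite{BLV}, up to units and the main involution of $\Lambda$, and $\cL^\varepsilon$ and $\kappa^\varepsilon$ are non-zero by \cite{CV}. In odd size the adjugate of $A$ is $\pf(A)\cdot\pf(A)^t$, so (2) shows that the torsion submodule of $\mathfrak X^\varepsilon$ has characteristic ideal $\mathrm{char}(\mathfrak{Sel}^\varepsilon/\Lambda\kappa^\varepsilon)^2$. Thus the case $c=1$ gives the equality in \cite[Theorem A]{BLV}, including in the exceptional case.

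The next result does not depend on an orientation on its algebraic side. Let $\Sel_\varepsilon^{\mathrm{imp}}(F_\infty)$ be the group of classes in $H^1(F_\infty,E[p^\infty])$ which satisfy the $\varepsilon$-condition at $p$, are ordinary at $N^-$, and are unramified outside $N^-pc$. No condition is imposed at $c$. Define $\Sel^{\mathrm{imp}}(F)$ in the same way over $F$, with the Kummer condition at $p$. Let $\theta_F\in\Z_p[G]$ and $y_F\in H^1(F,T)$ be the regularised theta element and Heegner class of conductor $c$ (Section \ref{sec:classes}), which are variants of the elements introduced by Darmon \cite{Dar}.

\begin{theoremB}[Definite Fitting ideals]
In the definite case
\[
\Fitt_\Lambda\big(\Sel^{\mathrm{imp}}_\varepsilon(F_\infty)^\vee\big)=(\cL^\varepsilon\cdot\cL^{\varepsilon*})
\qquad\text{and}\qquad
\Fitt_{\Z_p[G]}\big(\Sel^{\mathrm{imp}}(F)^\vee\big)=(\theta_F\cdot\theta_F^*).
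\]
\end{theoremB}

Let $\mathfrak{Sel}(F)$ and $\mathfrak X(F)$ be the analogues over $F$ of the modules in Theorem A, again with the Kummer condition at $p$.

\begin{theoremC}[Indefinite Fitting ideals]
In the indefinite case $y_F$ belongs to $\mathfrak{Sel}(F)$, and
\[
\Fitt^1_{\Z_p[G]}\big(\mathfrak X(F)\big)=\big\{f(y_F)\ :\ f\in\mathrm{Hom}_{\Z_p[G]}(\mathfrak{Sel}(F),\Z_p[G])\big\}^2 .
\]
\end{theoremC}

The idea of the proof is to deform the Galois representation of $E$ until the $\mu$-invariant disappears. Using Taylor--Wiles primes \cite{TW} and the lifting method of Ramakrishna \cite{Ram}, we deform $T$ over $\Z_p[t]/(p^n,t^n)$ in such a way that the Frobenius eigenvalues at the Kolyvagin primes move with $t$. Each deformation carries a bipartite Euler system. Its Selmer groups are presented by the principal submatrices of a single alternating matrix, in the spirit of the organising matrices of Mazur--Rubin \cite{MR}. We then let $n$ tend to infinity along an ultrafilter, a device applied to bipartite Euler systems by Sweeting \cite{Sw}. Over $\Lambda[\![t]\!]$ the Euler factors are prime to $p$, and it is enough to compare $p$-adic $L$-functions with Pfaffians at height one primes of characteristic zero. One non-vanishing statement modulo $p$ is also needed. Outside the exceptional case we quote it from \cite{BLV}, where it is deduced from work of Skinner--Urban and Fouquet--Wan. In the exceptional case we derive it from the other sign by means of quasi-canonical liftings, whose use in this local setting goes back to Burungale--Kobayashi--Ota \cite{BKO}.

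\begin{remark}
Theorem A says more than the main conjectures for all the characters of $G$ taken together. Let $c$ be a product of two Kolyvagin primes and put $b=1+p^{-1}\sum_{\sigma\in G}\sigma$. Every character of $G$ sends $b$ to a unit, and $b\cL^\varepsilon$ lies in $\Lambda$ by Proposition \ref{classes}(1). But $b\notin\Lambda$, so $b\cL^\varepsilon$ and $\cL^\varepsilon$ generate different ideals as soon as $\cL^\varepsilon$ is not a zero divisor.
\end{remark}

\begin{remark}
We do not treat non-trivial ring class characters of order prime to $p$, for which we lack the analogue of Theorem \ref{BLVbase}, nor towers ramified at primes dividing $N$.
\end{remark}

\subsection*{Conventions}
\begin{itemize}
\item Since $p\nmid h_K$, the group $G$ is the product of its inertia groups $G(q)$, for $q\mid c$. We fix a generator $\sigma_q$ of $G(q)$ and write $\nu_q$ for the sum of its elements. For $d\mid c$, a superscript $(d)$ means that $c$ has been replaced by $d$.
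\item $F_m$ is the $m$-th layer of $F_\infty/F$, $\gamma$ is a generator of $\Gamma$, $\omega_m=\gamma^{p^m}-1$ and $\Phi_m=\omega_m/\omega_{m-1}$. The tautological character is $\Psi:G_K\to\Lambda^\times$.
\item Frobenius elements are arithmetic, and $\phi_{\mathfrak w}=\Psi(\Fr_{\mathfrak w})$ for a prime $\mathfrak w$ of $K$.
\item The symbol $\doteq$ means equality up to a unit, and $\m$ is the maximal ideal of the local ring at hand. Rings act on Pontrjagin duals by $(af)(x)=f(ax)$.
\end{itemize}

\section{Special points with auxiliary level}\label{sec:points}

\subsection{Shimura curves and Shimura sets}
Let $M$ be a squarefree product of inert primes not dividing $Npc$. We call $M$ \emph{definite} if $N^-M$ has an odd number of prime factors, and \emph{indefinite} otherwise. Let $Q$ be a squarefree product of split primes $r\equiv1\pmod p$ not dividing $Nc$, and let $\Delta_Q$ be the maximal $p$-quotient of $(\Z/Q)^\times$.

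Let $\mathscr B_M$ be the quaternion algebra of discriminant $N^-M$. In the group of units of a profinite Eichler order of level $N^+Q$, let $U$ be the kernel of the map to $\Delta_Q$ given by the ratio of the diagonal entries. If $M$ is definite, put $X_M(Q)=\mathscr B_M^\times\backslash\hat{\mathscr B}_M^\times/U$. If $M$ is indefinite, let $X_M(Q)$ be the complete Shimura curve of level $U$ over $\Q$, which is geometrically connected. The Hecke operators $T_w$ ($w\nmid NMQ$) and $U_r$ ($r\mid Q$), and the group $\Delta_Q$, act on divisors. At $r$, a point of level $U$ lies above an oriented edge of the Bruhat--Tits tree, and $U_r$ lifts the sum over the $r$ edges which prolong it.

\subsection{Special points}
For each prime $w\nmid N^-$ fix an embedding $\mathcal O_K\otimes\Z_w\to\mathrm M_2(\Z_w)$, diagonal when $w$ splits. For each $M$ fix an embedding $K\subset\mathscr B_M$ and splittings of $\mathscr B_M$ which induce these local embeddings. A product $x=ag$, with $a\in\hat K^\times$ and $g\in\prod_{w\mid pcQ}\mathrm{GL}_2(\Q_w)$, then defines a special point $x_M$ of $X_M(Q)$ for all $M$ simultaneously. The group $\hat K^\times$ acts on special points through ring class groups. For $M$ indefinite this is the Galois action, by Shimura's reciprocity law. For $M$ definite we take it as the definition of the Galois action.

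For $d\mid c$ and $s\geq0$ we define a divisor $x(dp^s)$ by prescribing $g$. At $q\mid c$ take a fixed vertex of conductor $q$ if $q\mid d$, and the standard vertex otherwise. At $p$ take the vertex of conductor $p^s$ on a fixed half-line issuing from the standard vertex. At $r\mid Q$ choose $g_r\in\mathrm{GL}_2(\Z_r)$ giving an edge which starts at the standard vertex and leaves the apartment of $K_r^\times$, and take the formal sum of the $\mathrm{diag}(b,1)g_r$ over $b\in\F_r^\times$. This sum is invariant under $(\mathcal O_K\otimes\Z_r)^\times$, so $x(dp^s)$ is rational over $K[dp^s]$. Put
\[
P_{d,m}=\Tr_{K[dp^{m+1}]/F_m^{(d)}}\,x(dp^{m+1})\quad(m\geq0),\qquad
P_d=u_d^{-1}\,\Tr_{K[d]/F^{(d)}}\,x(d),
\]
where $2u_d$ is the number of units in the order of conductor $d$. Let $T'_w=T_w$ if $w$ is inert, and $T'_w=T_w-\phi_{\mathfrak w}-\phi_{\mathfrak w}^{-1}$ if $w=\mathfrak w\bar{\mathfrak w}$ splits. The usual norm relations \cite[\S2.4]{BD96} read
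\begin{gather}
\nu_qP_{dq,m}=T'_qP_{d,m},\label{tame}\\
P_{d,0}=T'_pP_d,\qquad \Tr_{F_{m+1}/F_m}P_{d,m+1}=T_pP_{d,m}-P_{d,m-1}\quad(m\geq0),\label{wild}
\end{gather}
where $P_{d,-1}=(p-\epsilon_K(p))P_d$.

\section{Deformations and raising the level}\label{sec:deform}

\subsection{Moving the Euler factors}
Let $S_0$ be the set of primes dividing $NpcD_K$. For $n\geq2$ put $B_n=\Z_p[t]/(p^n,t^n)$. For a Kolyvagin prime $q\mid c$ put $\tilde\alpha_q=(1+t)\alpha_q$. The two eigenvalues of $\Fr_q$ on $T$ are congruent to $1$ and $-1$, so $T$ is the direct sum of the two eigenlines.

\begin{proposition}\label{lift}
There are a squarefree product $Q_n$ of split primes $r\notin S_0$, with $r\equiv1\pmod{p^{2n}}$ and with $\bar\rho(\Fr_r)$ having eigenvalues $2$ and $1/2$, and a representation $\rho_n:G_\Q\to\mathrm{GL}_2(B_n)$ with cyclotomic determinant, such that:
\begin{enumerate}
\item $\rho_n$ is unramified outside $NpQ_n$ and reduces to $T/p^n$ modulo $t$;
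\item at a Kolyvagin prime $q\mid c$, the eigenvalues of $\rho_n(\Fr_q)$ are $\tilde\alpha_q$ and $q/\tilde\alpha_q$;
\item at any other $v\in S_0$, the restriction of $\rho_n$ to $G_{\Q_v}$ is conjugate to $T\otimes B_n$ by a matrix congruent to $1$ modulo $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ad$ be the trace zero adjoint of $\bar\rho$, let $x\in H^1(\Q,\ad(1))$ be non-zero, and put $K'=K(E[p],\mu_{p^{2n}})$. An element of $\Gal(K'/\Q)$ acting on $E[p]$ as the scalar $2$ is central and acts on $\ad(1)$ as $4\neq1$. Hence $x$ is non-zero on $G_{K'}$, and maps it onto the irreducible module $\ad(1)$. Choose $\sigma$ in the commutator subgroup of $G_\Q$ with $\bar\rho(\sigma)=\mathrm{diag}(2,1/2)$. After multiplying $\sigma$ by an element of $G_{K'}$ we have $x(\sigma)\notin(\sigma-1)\ad(1)$. By the Chebotarev theorem, $x$ is non-zero at some prime $r$ of the required kind. We may therefore choose $Q_n$ so that no non-zero class unramified outside $S_0$ is trivial at all $r\mid Q_n$. Let $S$ consist of $S_0$ and the primes dividing $Q_n$. By Poitou--Tate duality,
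\[
H^2(G_S,\ad)\to\bigoplus_{v\in S}H^2(\Q_v,\ad)\ \text{ is injective},\qquad
H^1(G_S,\ad)\to\bigoplus_{v\in S_0}H^1(\Q_v,\ad)\ \text{ is surjective}.
\]

Factor $B_n\to\Z/p^n$ into surjections with kernel of order $p$, and lift $T/p^n$ one step at a time. At $v\in S_0$, conditions (2) and (3) provide a local lift. At $r\mid Q_n$, a deformation is a sum of two tame characters, and these lift because $r-1$ kills $1+\m\subset B_n^\times$. A global lift exists by the injectivity above. By the surjectivity it can be adjusted to agree with the prescribed lifts at $S_0$.
\end{proof}

By a \emph{datum} $(B,\rho,Q)$ we mean either a \emph{deformed} datum $(B_n,\rho_n,Q_n)$ or a \emph{constant} datum $(\Z_p/p^n,T/p^n,1)$. In the second case $t=0$, and we allow $B=\Z_p$. Write $W$ for the $B$-module underlying $\rho$, and put
\[
\Lambda_B=B\otimes_{\Z_p}\Lambda,\qquad \bW=W\otimes_{\Z_p}\Lambda(\Psi^{-1}).
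\]
The letter $D$ will denote a $\Lambda_B$-module of finite order.

\subsection{Admissible primes}\label{sec:adm}
Fix a datum. As in \cite{BD05}, a prime $\ell\nmid NpcQ$ is \emph{admissible} if it is inert in $K$, if $\ell^2\not\equiv1\pmod p$, and if $\mathrm{tr}\,\rho(\Fr_\ell)=\pm(\ell+1)$ in $B$. From now on $M$ and $L$ denote squarefree products of admissible primes. An admissible prime splits completely in $F_\infty/K$, and $W\cong B\oplus B(1)$ over $K_\ell$. Hence
\[
H^1(K_\ell,\bW\otimes D)=H^1(K_\ell,D)\oplus H^1(K_\ell,D(1))\cong D\oplus D .
\]
We write $v_\ell$ and $\partial_\ell$ for the two coordinates. A class is unramified at $\ell$ if $\partial_\ell$ vanishes on it, and \emph{ordinary} if $v_\ell$ does.

Since $D_K$ is prime to $Np$, we have $\bar\rho(G_K)=\mathrm{GL}_2(\F_p)$. Choose $z\in G_K$ with $\bar\rho(z)=-1$ and $g\in G_\Q\smallsetminus G_K$ with $\bar\rho(g)=\mathrm{diag}(1,2)$, and replace both by their prime-to-$p$ parts. Then $z$ acts on $\bW$ as $-1$, and $\rho(g)=\mathrm{diag}(1,\zeta)$ in a suitable basis of $W$, where $\zeta$ is the Teichm\"uller lift of $2$. Every class in $H^1(K,\bW\otimes D)$ has a unique cocycle $x$ with $x(z)=0$, and we identify the class with this cocycle. The same applies to compact coefficients.

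Let $H$ be the kernel of $\rho$ on $G_{F_\infty}$. The commutator $[z,\sigma]$ lies in $H$ and $x([z,\sigma])=-2x(\sigma)$, so $x$ is determined by its restriction to $H$. For $h\in H$ put
\[
v_h^\pm(x)=\mathrm{pr}_1\big(x(h)\pm x(ghg^{-1})\big)\in D .
\]
This is additive in $h$. Let $g_+=g$ and let $g_-$ be the prime-to-$p$ part of $zg$. Then $\mathrm{pr}_1x(g_\pm^2)=0$, whence $v_h^\pm(x)=\mathrm{pr}_1\,x((hg_\pm)^2)$. So if $B$ is finite, and $h$, a sign and finitely many classes $x$ are given, the Chebotarev theorem provides infinitely many admissible $\ell$, with $\Fr_\ell$ close to $hg_\pm$, such that
\begin{equation}\label{cheb}
v_\ell(x)\doteq v_h^\pm(x)\qquad\text{for all the given }x.
\end{equation}

\begin{lemma}\label{detect}
Let $x\in H^1(K,\bW\otimes D)$.
\begin{enumerate}
\item If $x\neq0$, then $v_h^\pm(x)\neq0$ for some $h\in H$ and some sign.
\item If $(\gamma^2-1)x\neq0$, then for each sign there is $h\in H$ with $v_h^\pm(x)\neq0$.
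\end{enumerate}
\end{lemma}

\begin{proof}
Put $y(h)=\rho(g)^{-1}x(ghg^{-1})$. For $\sigma\in G_K$ we have
\[
v^\pm_{\sigma h\sigma^{-1}}(x)=\mathrm{pr}_1\,\rho(\sigma)\big(\Psi(\sigma)^{-1}x(h)\pm\Psi(\sigma)y(h)\big).
\]
The group $\bar\rho(G_{F_\infty})$ contains $\mathrm{SL}_2(\F_p)$, so $\rho(G_{F_\infty})$ spans $\mathrm M_2(B)$. Suppose that $v_h^\pm(x)=0$ for all $h$ and for one sign. Letting $\sigma$ run through the elements with $\Psi(\sigma)=1$, and then through those with $\Psi(\sigma)=\gamma$, we get $x\pm y=0$ and $\gamma^{-1}x\pm\gamma y=0$ on $H$. This proves (2). If the vanishing holds for both signs, then $x+y=x-y=0$ on $H$, which proves (1).
\end{proof}

\subsection{Level raising}
Consider $\Z_p[X_M(Q)]$ if $M$ is definite, and the $p$-adic Tate module of the Jacobian of $X_M(Q)$ if $M$ is indefinite. Let $H_M(Q)$ be its localisation at the ideal generated by $p$, the $T_w-a_w$, the $U_r-2$ and the augmentation ideal of $\Delta_Q$. Let $\mathbb T_M(Q)$ be the $\Z_p$-algebra of endomorphisms of $H_M(Q)$ generated by these operators.

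By Hypothesis \ref{hyp}, the conductor of $\bar\rho$ is divisible by $N^+$. So the eigenforms occurring in $H_M(1)$ are new of level $NM$, and $\bar\rho$ determines their eigenvalues $0$ or $\pm1$ at the primes dividing $NM$. Omitting the Hecke operators at these primes therefore makes no difference. We use the following two known facts.
\begin{enumerate}
\item[(a)] \emph{Multiplicity one.} The quotient $H_M(1)/\m$ is isomorphic to $\F_p$ if $M$ is definite, and to $E[p]$ if $M$ is indefinite (\cite[\S\S4.1, 6.1]{BLV}, after \cite{BD05,PW}).
\item[(b)] \emph{Taylor--Wiles level.} Let $\alpha_r\in\mathbb T_M(1)$ be the root of $X^2-T_rX+r$ congruent to $2$. Let $\beta:H_M(Q)\to H_M(1)$ be the map which, at each $r\mid Q$, sends an edge to $\alpha_r$ times its target minus its source. Then $\beta$ identifies the $\Delta_Q$-coinvariants of $H_M(Q)$ with $H_M(1)$ (\cite{TW}; see \cite[\S3]{Di97} and \cite[\S2]{Tay} for quaternion algebras).
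\end{enumerate}

\begin{proposition}\label{raise}
The algebra $\mathbb T_M(Q)$ is generated by the $T_w$ with $w$ outside any given finite set. It has a homomorphism to $B$ sending $T_w$ to $\mathrm{tr}\,\rho(\Fr_w)$ for $w\nmid NpMQ$, and $T_p$ to $a_p$. The module $H_M(Q)\otimes_{\mathbb T_M(Q)}B$ is isomorphic to $B$ if $M$ is definite, and to $W$ if $M$ is indefinite.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the universal ring for the deformations of $\bar\rho$ which have cyclotomic determinant, are unramified outside $NpMQ$, are flat at $p$, and are special at each prime $w\,\Vert\,NM$. Here special means an extension of an unramified character of order at most $2$ by its Tate twist. At such a $w$, either $\bar\rho$ is ramified or $w^2\not\equiv1\pmod p$. The imposed local conditions are therefore formally smooth of the usual dimension, and $\mathcal R$ has a presentation over $\Z_p$ with no more relations than generators \cite{Boe}.

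By the theorem of Wiles and Taylor--Wiles, in the form of \cite[Theorem 1.1]{Di96}, $\mathcal R$ is a quotient of a reduced Hecke algebra of weight two which is finite over $\Z_p$. Hence $\mathcal R$ is finite, and so flat in view of its presentation. It follows that $\mathcal R$ is reduced and that its $\bar\Q_p$-points are newforms. By local-global compatibility and the Jacquet--Langlands correspondence, these are exactly the eigenforms occurring in $H_M(Q)$. The operators $U_r$ and those of $\Delta_Q$ are given by one of the two characters of the universal deformation at $r$, and $T_p$ is the trace of Frobenius on its Fontaine--Laffaille module. Thus $\mathcal R\cong\mathbb T_M(Q)$.

The first assertion follows because $\mathcal R$ is generated by traces. The second follows because $\rho$ is a deformation of the given type which is constant at $p$. By (a) and (b), $H_M(Q)$ is generated by one element in the definite case and by two in the indefinite case. This is also its rank at every generic point of the reduced ring $\mathbb T_M(Q)$, so it is free. In the indefinite case the Eichler--Shimura relation identifies it with the universal deformation.
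\end{proof}

We write $\psi_M$ for the resulting map from $H_M(Q)$ to $B$ or to $W$. It is unique up to $B^\times$. By this uniqueness and (b), for a deformed datum
\begin{equation}\label{modt}
\psi_M\bmod t\ \doteq\ \psi_M^{\mathrm{const}}\circ\beta,
\end{equation}
where $\psi_M^{\mathrm{const}}$ belongs to the constant datum over $\Z/p^n$.

\section{Selmer groups}\label{sec:selmer}

Put $\bV=\mathrm{Ind}_K^\Q\bW=W\otimes(\Lambda\mathbf e_1\oplus\Lambda\mathbf e_2)$. Here $G_K$ acts on $\mathbf e_1$ and $\mathbf e_2$ through $\Psi^{-1}$ and $\Psi$, and a complex conjugation interchanges them. The determinant on $W$, together with the hyperbolic symmetric form for which $\mathbf e_1$ and $\mathbf e_2$ are isotropic, gives a perfect alternating pairing $\bV\times\bV\to\Lambda_B(1)$. We use Shapiro's lemma to pass freely between $\bV$ over $\Q$ and $\bW$ over $K$.

\subsection{$\varepsilon$-limits}
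If $p$ is ordinary, let $\alpha_p$ be the unit root of $X^2-a_pX+p$. If $p$ is supersingular then $a_p=0$. In that case, for $(-1)^m=\varepsilon$, let $\check\omega_m$ be the product of the $\Phi_j$ with $1\leq j<m$ and $j\not\equiv m\pmod2$, multiplied by $\omega_0$ in the exceptional case.

\begin{lemma}\label{limit}
Let $Y$ be a finite free $\Lambda_B$-module. Let $x_m\in Y/\omega_m$, for $m\geq0$, satisfy $x_{m+1}\equiv a_px_m-\Phi_mx_{m-1}\pmod{\omega_m}$ for $m\geq1$. In the exceptional case assume also that $x_0=0$. Then there is a unique $x^\varepsilon\in Y$ such that, modulo $\omega_m$,
\[
\begin{aligned}
\alpha_p^m\,x^\varepsilon&\equiv x_m-\alpha_p^{-1}\Phi_mx_{m-1}&&\text{for all }m\geq1,&&\text{if }\varepsilon=\emptyset,\\
(-1)^{\lfloor m/2\rfloor}\check\omega_m\,x^\varepsilon&\equiv x_m&&\text{whenever }(-1)^m=\varepsilon,&&\text{if }\varepsilon=\pm.
\end{aligned}
\]
\end{lemma}

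\begin{proof}
In the ordinary case the congruences are compatible, because $a_p-p/\alpha_p=\alpha_p$. In the supersingular case $x_{m+2}\equiv-\Phi_{m+1}x_m\pmod{\omega_{m+1}}$. By induction, $x_m=(-1)^{\lfloor m/2\rfloor}\check\omega_my_m$ with $y_m$ unique modulo $\omega_m/\check\omega_m$, and $y_{m+2}\equiv y_m$ modulo $\omega_m/\check\omega_m$. These moduli tend to zero.
\end{proof}

We call $x^\varepsilon$ the \emph{$\varepsilon$-limit} of the $x_m$.

\subsection{The local condition at $p$}
Put $K_p=K\otimes\Q_p$ and $\HH=H^1(K_p,T\otimes\Lambda(\Psi^{-1}))$. The groups $H^0(K_p,E[p])$ and $H^2(K_p,E[p])$ vanish, so $\HH$ is free of rank $4$ over $\Lambda$ and commutes with base change. By Proposition \ref{lift}(3), $H^1(K_p,\bW\otimes D)=\HH\otimes_\Lambda D$ for every datum. Let $\hat E$ be the formal group of $E$. The Kummer map makes $\EE_m=\bigoplus_{v\mid p}\hat E(F_{m,v})$ a $\Z_p$-saturated isotropic submodule of $\HH/\omega_m$.

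If $p$ is ordinary, let $\cF^\emptyset\subset\HH$ be the first cohomology of $T_p\hat E\otimes\Lambda(\Psi^{-1})$. By Hypothesis \ref{hyp}(5), both $\hat E[p]$ and $E[p]/\hat E[p]$ have cohomology only in degree one. So $\cF^\emptyset$ is an isotropic direct summand of rank $2$, and $\cF^\emptyset/\omega_m=\EE_m$.

Let $p$ be supersingular, and put $O=\mathcal O_K\otimes\Z_p$ and $\Lambda_O=O\otimes\Lambda$. The ring $O$ acts on $\EE_m$ and $\HH$: through its idempotents if $p$ splits, and through the Lubin--Tate structure of $\hat E$ if $p$ is inert.

\begin{theo}\label{points}
There are $d_m\in\EE_m$, for $m\geq0$, with $\Tr\,d_{m+1}=-d_{m-1}$ and $\EE_m=\Lambda_Od_m+\EE_{m-1}$ for $m\geq1$, where $\Tr$ is the trace to the preceding layer. The point $\Tr\,d_1$ generates $\EE_0$ over $\Lambda_O$. So does $d_0$ if $p$ splits, while $d_0=0$ if $p$ is inert.
\end{theo}

\begin{proof}
If $p$ is inert, it splits completely in $F/K$. The statement then reduces to the case $c=1$, which is due to Burungale--Kobayashi--Ota; see \cite[Theorem 5.2]{BLV}.

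Let $p$ split. For the cyclotomic $\Z_p$-extension of an unramified extension $k/\Q_p$ of degree not divisible by $4$, points with these properties are constructed in \cite[\S3]{KO}, following Kobayashi and B.~D.~Kim. Given $m$, there is an unramified $p$-extension $k$ such that the fields $kF_{j,v}$, for $j\leq m$, are the first layers of that tower. The traces from $kF_{j,v}$ to $F_{j,v}$ are surjective on $\hat E$, as these extensions are unramified. This gives $d_0,\dots,d_m$, and compactness gives an infinite sequence.
\end{proof}

Let $d^\varepsilon\in\HH$ be the $\varepsilon$-limit of the $d_m$, and put $\cF^\varepsilon=\Lambda_Od^\varepsilon$.

\begin{proposition}\label{atp}
For each $\varepsilon$, the module $\cF^\varepsilon$ is an isotropic direct summand of $\HH$ of rank $2$. Outside the exceptional case, $\cF^\varepsilon/\omega_0=\EE_0$. If $x_m\in\EE_m\otimes B$ satisfy the assumptions of Lemma \ref{limit}, then $x^\varepsilon\in\cF^\varepsilon\otimes B$.
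\end{proposition}

\begin{proof}
Only the supersingular case needs an argument. Outside the exceptional case, $d^\varepsilon\bmod\omega_0$ generates $\EE_0$, and the image of $\EE_0$ in $\HH/\m$ is the plane $\hat E(K_p)/p$. In the exceptional case we may assume $c=1$. Then $\Phi_2d_2=0$, and $\Phi_2$ is injective on $\EE_1$, so $\Lambda_Od_2=\EE_2[\Phi_2]$. This is a non-zero saturated submodule of $(\HH/\omega_2)[\Phi_2]\cong\HH/\Phi_2$, which is free over the discrete valuation ring $\Lambda_O/\Phi_2$. As $d_2=-\omega_1d^+$, we get $d^+\notin\m\HH$. So $\cF^\varepsilon$ is a direct summand of rank $2$ in all cases.

Let $m\geq1$ with $(-1)^m=\varepsilon$. The image of $\check\omega_m\cF^\varepsilon$ in $\HH/\omega_m$ lies in $\EE_m$. Hence the values of the pairing on $\cF^\varepsilon$ are divisible by all these $\Phi_m$, and so vanish.

Finally, $\EE_m$ is contained in the image of $\cF^\varepsilon+\Phi_m\HH$. So the image $y$ of $x^\varepsilon$ in the free module $(\HH/\cF^\varepsilon)\otimes B$ has the property that $\Phi_m$ divides $\check\omega_my$. Since $\deg\Phi_m-\deg\check\omega_m$ tends to infinity, $y$ is divisible by $p$. Since $\Z_p[\![\Gamma]\!]/\Phi_m$ is torsion-free, we may divide by $p$ and repeat. Thus $y=0$.
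\end{proof}

For $\varepsilon=\pm$, the image of $\check\omega_m\cF^\varepsilon$ in $\HH/\omega_m$ is saturated. A comparison of ranks shows that it is the group $\EE_m[\omega_m/\check\omega_m]$ of $\varepsilon$-points. So $\cF^\varepsilon\otimes\Lambda^\vee$ is the usual $\varepsilon$-condition of \cite[\S5.1]{BLV}.

\subsection{Selmer complexes}\label{sec:complexes}
For $q\mid c$ we define a $G_{\Q_q}$-stable submodule $\bV_q^+\subset\bV$, and elements $s_q$ and $e_q$ of $\Lambda^{(c/q)}[\![t]\!]$, as follows. When $q$ splits, we identify $\Q_q$ with $K_\fq$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
q&\bV_q^+&s_q&e_q\\ \hline
\text{split}&W\otimes\Lambda\mathbf e_1&\phi_\fq&a_q-q\phi_\fq-\phi_\fq^{-1}\\
\text{Kolyvagin}&W^{\Fr_q=q/\tilde\alpha_q}\otimes(\Lambda\mathbf e_1\oplus\Lambda\mathbf e_2)&\tilde\alpha_q^{-1}&\tilde\alpha_q-\tilde\alpha_q^{-1}\\
\text{other inert}&0&0&a_q
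\end{array}
\]
Put $\bV_q^-=\bV/\bV_q^+$. In the first two cases $\bV_q^+$ is Lagrangian. In the third case $e_q$ is a unit and $\bV\otimes D$ has no cohomology at $q$. It has none at the primes dividing $N^+Q$ either.

For $w\mid N^-M$ the representation $W$ is special at $w$, with a distinguished line $W_w^+$ on which $G_{K_w}$ acts by the cyclotomic character. A class is \emph{ordinary} at $w$ if it comes from this line. Equivalently, its cocycles vanish on $G_{K_w}$ modulo $W_w^+$.

Let $S$ be a finite set containing $S_0$ and the primes dividing $QM$, and put $V_D=\bV\otimes D$. For $v\in S$ define a subcomplex $U_v^\bullet\subset C^\bullet(\Q_v,V_D)$ as follows. If $v\mid c$, it is $C^\bullet(\Q_v,\bV_v^+\otimes D)$. Otherwise it is $[V_D\to Z_v(D)]$, where $Z_v(D)$ is the group of $1$-cocycles whose class lies in $\cF^\varepsilon\otimes D$ if $v=p$, is ordinary if $v\mid N^-M$, and is unramified in the remaining cases. The Selmer complex $C_M(D)$ has in degree $i$ the triples
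\[
(x,u,h)\in C^i(G_S,V_D)\oplus\bigoplus_{v\in S}U_v^i\oplus\bigoplus_{v\in S}C^{i-1}(\Q_v,V_D),
\]
with differential $d(x,u,h)=(dx,du,\mathrm{res}\,x-u-dh)$. Put $\Sel_M(D)=H^1(C_M(D))$. This group does not depend on $S$, and it sits in an exact sequence
\begin{equation}\label{ext}
0\to\bigoplus_{q\mid c}H^0(\Q_q,\bV_q^-\otimes D)\to\Sel_M(D)\to\Sel_M^{\mathrm{imp}}(D)\to\bigoplus_{q\mid c}H^1(\Q_q,\bV_q^-\otimes D),
\end{equation}
where $\Sel^{\mathrm{imp}}_M(D)\subset H^1(\Q,V_D)$ is defined by the above conditions away from $c$. On modules killed by $t$, a deformed datum gives the same groups as the constant one. For the constant datum over $\Z_p$ we put
\[
\mathfrak{Sel}^\varepsilon(F_\infty)=\varprojlim_{\mathfrak a}\Sel_1(\Lambda/\mathfrak a),\qquad
\mathfrak X^\varepsilon(F_\infty)=\Big(\varinjlim_{\mathfrak a}\Sel_1\big((\Lambda/\mathfrak a)^\vee\big)\Big)^\vee,
\]
where $\mathfrak a$ runs over the open ideals. By the Weil bounds $H^0(\Q_q,\bV_q^-)=0$, so $\mathfrak{Sel}^\varepsilon(F_\infty)$ is a submodule of $H^1(K,\bW)$. Replacing $\Lambda$ by $\Z_p[G]$, for a non-exceptional $\varepsilon$, defines $\mathfrak{Sel}(F)$ and $\mathfrak X(F)$.

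Let $C^L(D)$ be the variant of $C_L(D)$ in which $Z_\ell(D)$ consists of all $1$-cocycles for $\ell\mid L$. Let $\nu(L)$ be the number of primes dividing $L$.

\begin{lemma}\label{perfect}
Let $R$ be a finite quotient of $\Lambda_B$, and let $C$ be $C_M$ or $C^L$. Then $C(D)=C(R)\otimes_RD$ for finite $R$-modules $D$. The complex $C(R)$ is the direct sum of a contractible complex and of a complex $[P\to P']$ of finite free modules in degrees $1$ and $2$, whose differential vanishes modulo $\m$. The difference $\mathrm{rank}\,P-\mathrm{rank}\,P'$ is $0$ for $C_M$ and $\nu(L)$ for $C^L$.
\end{lemma}

\begin{proof}
Each functor $Z_v$ is left exact. Its order is $\#V_D\cdot\#D^2$ at $p$, is $\#V_D\cdot\#D$ at a relaxed prime, and is $\#V_D$ otherwise. For the ordinary condition this follows from the exact sequence
\[
0\to H^0(K_w,D(1))\to H^0(\Q_w,V_D)\to D\to H^1(K_w,D(1))\to H^1_{\mathrm{ord}}(\Q_w,V_D)\to0
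\]
and the local Euler characteristic formula. Hence $Z_v$ is exact, and so is every term of $C$. Therefore $C(D)=C(R)\otimes D$, and the terms of $C(R)$ are flat, hence free.

As $H^0(K,E[p])=0$, Poitou--Tate duality shows that $C(\F_p)$ has cohomology only in degrees $1$ and $2$. This gives the decomposition. In the Euler characteristic of $C(\F_p)$, the global term contributes $-2$, the prime $p$ contributes $2$, each relaxed prime contributes $-1$, and the other primes contribute $0$.
\end{proof}

For $C_M$ we write $\delta(C_M)\in R$ for the determinant of $P\to P'$. It is defined up to a unit, and it generates the Fitting ideal of the module which represents the functor $H^1(C_M(\cdot))$. The same applies if $U_q^\bullet$, for $q\mid c$, is replaced by the complex of all cochains or by an unramified condition. The element $\delta$ is multiplicative in exact triangles of such two-term complexes, as one sees from a block triangular matrix.

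\begin{lemma}\label{conductor}
Let $d\mid c$, and let $R$ be a finite quotient of $\Lambda_B^{(d)}$. Then $\delta(C_M)\doteq\delta(C_M^{(d)})\prod_{q\mid c/d}e_q^2$ in $R$.
\end{lemma}

\begin{proof}
We may assume $c=dq$. Then $V=\bV\otimes R$ is unramified at $q$, and $C_M^{(d)}$ carries the unramified condition there. Let $C'$ be defined by the unramified condition for $V_q^+$. It is a subcomplex of both $C_M^{(d)}$ and $C_M$. The first quotient is $\Fr_q-1$ acting on $V_q^-$, in degrees $0,1$. The second is quasi-isomorphic to $\Fr_q-q$ acting on $V_q^+$, in degrees $1,2$. Thus
\[
\delta(C_M)\doteq\delta(C_M^{(d)})\cdot\det(\Fr_q-1\mid V_q^-)\cdot\det(\Fr_q-q\mid V_q^+).
\]
If $q$ splits, the two determinants are $-\phi_\fq e_q$ and $-q\phi_\fq^{-1}e_q$. If $q$ is a Kolyvagin prime, they are $1-\tilde\alpha_q^2$ and $q^2(1-\tilde\alpha_q^{-2})$. In the remaining case they are units.
\end{proof}

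\subsection{Alternating presentations}\label{sec:alt}
Call $L$ \emph{large} if no non-zero class in $H^1(G_{S_0},\bV/\m)$ is trivial at all the primes dividing $L$. For $B$ finite, Lemma \ref{detect}(1) and \eqref{cheb} show that any $L$ becomes large after adjoining $\dim H^1(G_{S_0},\bV/\m)$ suitable primes. Write $\loc=(v_\ell,\partial_\ell)_{\ell\mid L}$, and let $S$ consist of $S_0$ and the primes dividing $QL$.

\begin{lemma}\label{large}
If $L$ is large, then $\loc$ is injective on $H^1(G_S,V_D)$. Its kernel on $H^1(C^L(D))$ is killed by $\prod_{q\mid c}(\sigma_q-1)$.
\end{lemma}

\begin{proof}
If the first kernel were non-zero, it would contain a non-zero class killed by $\m$. Since $H^0(K,E[p])=0$, this class comes from $D[\m]$. The class over $D[\m]$ is again killed by $\loc$, hence is unramified outside $S_0$. This contradicts largeness. By the analogue of \eqref{ext} for $C^L$, the second kernel is then $\bigoplus_qH^0(\Q_q,\bV_q^-\otimes D)$, whose $q$-th summand is killed by $\sigma_q-1$.
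\end{proof}

The local pairing on $H^1(\Q_\ell,\bV)$ is symmetric, and the unramified and ordinary lines are isotropic. We scale $\partial_\ell$ so that this pairing is $v_\ell\otimes\partial_\ell+\partial_\ell\otimes v_\ell$.

\begin{proposition}\label{matrix}
Let $B$ be finite, let $R=\Lambda_B/\omega_n$, and let $L$ be large. There are a finite set $I$ containing the primes dividing $L$, of size bounded in terms of $c$ and $\nu(L)$, and an alternating $I\times I$ matrix $\mathbb A$ over $R$ with the following property. Put $\mathcal P=\{(x,y)\in R^I\oplus R^I:y=\mathbb Ax\}$. For each $i\in I$ the coordinates $x_i,y_i$ can be renamed $v_i,\partial_i$, in one of the two orders, so that
\[
H^1(C^L(D))\cong\{\xi\in\mathcal P\otimes D\ :\ \partial_i(\xi)=0\text{ for all }i\nmid L\},
\]
functorially in the $R$-module $D$, and compatibly with $v_\ell$ and $\partial_\ell$ for $\ell\mid L$.
\end{proposition}

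\begin{proof}
We use a symmetrised form of the cup product of \cite[\S6.3]{Nek06}. The proof has three steps.

\emph{Step 1.} For cochains of degrees $i$ and $j$ with values in $\bV\otimes R$, put $x\cdot x'=\frac12(x\cup x'-(-1)^{ij}x'\cup x)$. This product obeys the Leibniz rule, induces the cup product on cohomology, and satisfies $x'\cdot x=-(-1)^{ij}x\cdot x'$.

Let $C_c^\bullet$ be the complex of compactly supported cochains of $G_S$ with values in $R(1)$. Its elements are pairs $(a,b)$ consisting of a global cochain and of local cochains of one degree less, with $d(a,b)=(da,\mathrm{res}\,a-db)$. We have $H^3(C_c^\bullet)=R$, and $R$ is self-injective. So there is a linear form $\mathrm{tr}:C_c^3\to R$ which kills coboundaries and sends $(0,b)$ to $\sum_v\mathrm{inv}_v(b_v)$ when $b$ is a cocycle.

For $\xi=(x,u,h)$ and $\xi'=(x',u',h')$ in $C^L(R)$, of degrees $i$ and $j$, put
\[
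\xi*\xi'=\Big(x\cdot x',\ \ h\cdot\tfrac12(\mathrm{res}\,x'+u')+(-1)^i\,\tfrac12(\mathrm{res}\,x+u)\cdot h'\Big).
\]
Expanding the definitions gives
\begin{equation}\label{leibniz}
\xi'*\xi=-(-1)^{ij}\xi*\xi',\qquad d(\xi*\xi')=d\xi*\xi'+(-1)^i\xi*d\xi'+(0,u\cdot u').
\end{equation}
Take $[P\to P']$ as in Lemma \ref{perfect}, and a basis $(\eta_i)$ of $P'$. Let $I$ consist of the indices of this basis and of the primes dividing $L$. For $\xi=(x,u,h)\in P$, define $\partial_i$ and $v_i$ by $d\xi=\sum\partial_i(\xi)\eta_i$ and $v_i(\xi)=\mathrm{tr}(\eta_i*\xi)$. For $\ell\mid L$, let $v_\ell(\xi)$ and $\partial_\ell(\xi)$ be the coordinates of the class of $u_\ell$. The local conditions away from $L$ are isotropic, and at the primes dividing $c$ they are so at the level of cochains. Applying $\mathrm{tr}$ to \eqref{leibniz} therefore gives
\begin{equation}\label{isotropy}
\sum_{i\in I}\big(v_i(\xi)\partial_i(\xi')+\partial_i(\xi)v_i(\xi')\big)=0\qquad\text{for }\xi,\xi'\in P .
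\end{equation}

\emph{Step 2.} We show that $(v_i,\partial_i)_{i\in I}$ is injective on $P/\m=H^1(C^L(\F_p))$. Let $\xi\neq0$ be a class with $\loc\,\xi=0$. By Lemma \ref{large} it is represented by a triple $(0,-dh,h)$, where $h=(h_q)_{q\mid c}$ lifts a non-zero element of $\bigoplus_qH^0(\Q_q,\bV_q^-/\m)$. Let $\eta=(x',u',h')$ be a $2$-cocycle modulo $\m$. By \eqref{leibniz}, $\mathrm{tr}(\eta*\xi)$ depends only on the classes of $\eta$ and $\xi$. Since $\mathrm{res}\,x'=u'+dh'$, we have $\eta*\xi=(0,u'\cdot h+\frac12d(h'\cdot h))$, and hence
\[
\mathrm{tr}(\eta*\xi)=\sum_{q\mid c}\mathrm{inv}_q(u'_q\cup h_q).
\]
The map $H^2(C^L(\F_p))\to\bigoplus_qH^2(\Q_q,\bV_q^+/\m)$ is surjective, because the complex with $U_q^\bullet=0$ for all $q\mid c$ has no $H^3$. By local duality the sum is non-zero for some $\eta$. So $v_i(\xi)\neq0$ for some $i$.

\emph{Step 3.} By Lemma \ref{perfect} the rank of $P$ is $\#I$. By Lemma \ref{large} it is at most $2\nu(L)+4\nu(c)$. Choose one coordinate $x_i\in\{v_i,\partial_i\}$ for each $i$, so that the common kernel of the $x_i$ on $P/\m$ is as small as possible, and call the other one $y_i$. Suppose that this kernel contains some $\xi\neq0$. By Step 2, $y_j(\xi)\neq0$ for some $j$. Interchange $x_j$ and $y_j$. By \eqref{isotropy} the new kernel is contained in the old one, and it does not contain $\xi$. This is a contradiction, so $(x_i):P\to R^I$ is an isomorphism. Then $y=\mathbb Ax$ for a matrix $\mathbb A$, which is alternating by \eqref{isotropy}.
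\end{proof}

Let $M\mid L$. The group $\Sel_M(D)$ is cut out in $\mathcal P\otimes D$ by one equation for each $i\in I$, namely $v_i=0$ if $i\mid M$ and $\partial_i=0$ otherwise. Let $J(M)$ be the set of those $i$ for which this equation is $y_i=0$, and let $\mathbb A_J$ denote the principal submatrix on $J$. Then
\begin{equation}\label{kernel}
\Sel_M(D)\cong\ker\big(\mathbb A_{J(M)}:D^{J(M)}\to D^{J(M)}\big).
\end{equation}
Put $\pi_M=\Pf(\mathbb A_{J(M)})$, with the convention that $\pi_M=0$ if $\#J(M)$ is odd. Then $\delta(C_M)\doteq\pi_M^2$.

For a prime $\ell$, put $M\circ\ell=M\ell$ and $f_{M,\ell}=v_\ell$ if $\ell\nmid M$, and put $M\circ\ell=M/\ell$ and $f_{M,\ell}=\partial_\ell$ if $\ell\mid M$. Thus $f_{M,\ell}$ is the coordinate at $\ell$ which is left free on $\Sel_M$. For $\ell\mid L$, the sets $J(M)$ and $J(M\circ\ell)$ differ exactly by $\ell$. When $\#J(M)$ is odd, let $\bp_M\in\mathcal P$ correspond under \eqref{kernel} to $\pf(\mathbb A_{J(M)})$. Then
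\begin{equation}\label{pfrec}
f_{M,\ell}(\bp_M)=\pm\pi_{M\circ\ell}\qquad\text{for }\ell\mid L .
\end{equation}
For $\ell\in J(M)$ this is the definition, and for $\ell\notin J(M)$ it is the expansion of a Pfaffian along a row.

\section{$p$-adic $L$-functions, Heegner classes and reciprocity laws}\label{sec:classes}

\subsection{The regularised elements}
Fix a datum, and let $P$ be a divisor supported on special points and rational over $F_m$. If $M$ is definite, put
\[
[P]_M=\sum_{\sigma\in\Gal(F_m/K)}\psi_M(\sigma P_M)\,\sigma^{-1}\in\Lambda_B/\omega_m .
\]
If $M$ is indefinite, choose an operator $T_w-w-1$ which is invertible on $H_M(Q)$. Apply it to $P_M$, take the Kummer class in $H^1(F_m,H_M(Q))$, and apply its inverse. We call the result the Kummer class of $P_M$. Its image under $\psi_M$ is
\[
[P]_M\in H^1(F_m,W)=H^1(K,\bW/\omega_m).
\]
Both constructions are Galois equivariant, and they turn traces into projections. Put
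\begin{equation}\label{regularise}
z_{M,m}=\sum_{d\mid c}\ \prod_{q\mid c/d}\Big(-\frac{q-\epsilon_K(q)}{\#G(q)}\,s_q\Big)\cdot[P_{d,m}]_M .
\end{equation}
By \eqref{wild} these elements satisfy the assumptions of Lemma \ref{limit}. In the indefinite case we apply the lemma to each value of the normalised cocycles; by uniqueness, the result is again a continuous cocycle. We denote the $\varepsilon$-limit by $z_M$, or more specifically by
\[
\lambda_M\in\Lambda_B\quad(M\text{ definite}),\qquad\qquad\kappa_M\in H^1(K,\bW)\quad(M\text{ indefinite}).
\]
For $M=1$ and the constant datum over $\Z_p$, these are the elements $\cL^\varepsilon$ and $\kappa^\varepsilon$ of the Introduction. The elements $\theta_F$ and $y_F$ are defined by \eqref{regularise} with $m=0$ and with $P_d$ in place of $P_{d,0}$.

\begin{proposition}\label{classes}\hfill
\begin{enumerate}
\item For $d\mid c$, the projection of $z_M$ to $\Lambda_B^{(d)}$ is $z_M^{(d)}\prod_{q\mid c/d}e_q$.
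\item For a deformed datum, $z_M\bmod t$ is a unit multiple of the element $z_M$ of the constant datum.
\item Outside the exceptional case, $\cL^\varepsilon\doteq\theta_F$ and $\kappa^\varepsilon\doteq y_F$ modulo $\omega_0$.
\item For $M$ indefinite and every finite quotient $R$ of $\Lambda_B$, the image of $\kappa_M$ lies in $\Sel_M^{\mathrm{imp}}(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This follows from \eqref{tame}, since $T'_q-(q-\epsilon_K(q))s_q$ acts as $e_q$.

(2) At $r\mid Q$, our $r-1$ edges have the standard vertex as their source, and their targets are its neighbours outside the apartment. So $\beta$ sends the divisors of Section \ref{sec:points} to $\prod_{r\mid Q}(\alpha_rT'_r-(r-1))$ times the same divisors for $Q=1$. Each factor is congruent to $2\cdot(2+\frac12-2)=1$ modulo $\m$. Now use \eqref{modt}.

(3) By \eqref{wild}, the multiplier for $\varepsilon=\emptyset$ is $\alpha_p-\alpha_p^{-1}$ if $p$ is inert, and $\alpha_p+\alpha_p^{-1}-\phi_{\mathfrak p}-\phi_{\mathfrak p}^{-1}$ if $p$ splits. It is $\epsilon_K(p)-p$ for $\varepsilon=-$, and $-\phi_{\mathfrak p}-\phi_{\mathfrak p}^{-1}$ for $\varepsilon=+$ and $p$ split. All of these are units in $\Z_p[G]$.

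(4) The Jacobian has good reduction outside $NMQ$, so the classes $z_{M,m}$ are unramified there. It has split toric reduction over $K_w$ for $w\mid N^-M$, so they are ordinary at $w$. Both conditions say that certain values of the cocycle vanish, so they pass to the $\varepsilon$-limit. There is nothing to check at $N^+Q$. At $p$ we may assume that $B$ is finite. Then $W$ is a sum of copies of $E[p^n]$ as a $G_{\Q_p}$-module, and by Raynaud's theorem $\psi_M$ extends to a morphism of finite flat group schemes over $\Z_p$. So the localisation of $z_{M,m}$ lies in $\EE_m\otimes B$, and Proposition \ref{atp} applies.
\end{proof}

\subsection{Reciprocity laws}
Let $M$ be indefinite and let $\ell$ be admissible. Special points are rational over $K_\ell$. Write $H^1_\bullet$ for the unramified subgroup of the local cohomology if $\ell\nmid M$, and for the quotient by it if $\ell\mid M$. The geometric results underlying the two reciprocity laws of Bertolini--Darmon can be stated as follows.

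\begin{theo}\label{geometry}
There are homomorphisms $j_Q:H_{M\circ\ell}(Q)\to H^1_\bullet(K_\ell,H_M(Q))$ and an element $a\in\hat K^\times$ such that:
\begin{enumerate}
\item the $j_Q$ commute with the Hecke correspondences away from $\ell$, including the degeneracy maps at $Q$;
\item for each special point $x$, the Kummer class of $x_M$ has image $j_Q((ax)_{M\circ\ell})$ in $H^1_\bullet$;
\item the map $H_{M\circ\ell}(1)\to H^1_\bullet(K_\ell,E[p])\cong\F_p$ induced by $j_1$ is surjective.
\end{enumerate}
\end{theo}

If $\ell\nmid M$, the map $j_Q$ comes from the identification of $X_{M\ell}(Q)$ with the supersingular locus modulo $\ell$. If $\ell\mid M$, it comes from the \v Cerednik--Drinfeld description of the special fibre and from the component group. The element $a$ accounts for the splittings fixed in Section \ref{sec:points}. See \cite[\S\S5, 8, 9]{BD05}, and \cite{Nek12} for general level. Part (3) is \cite[Theorem 5.15, Corollary 5.18, Proposition 9.2]{BD05}; for Hypothesis \ref{hyp} see \cite[\S\S3.3, 6.2]{BLV}.

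\begin{theo}[Reciprocity laws]\label{rec}
For every datum, $f_{M,\ell}(\kappa_M)\doteq\lambda_{M\circ\ell}$ in $\Lambda_B$.
\end{theo}

\begin{proof}
The map $\psi_M\circ j_Q:H_{M\circ\ell}(Q)\to H^1_\bullet(K_\ell,W)\cong B$ is equivariant for almost all $T_w$. By Proposition \ref{raise} it equals $b\,\psi_{M\circ\ell}$ for some $b\in B$. Modulo $\m$ it is a non-zero multiple of the composite of $\beta$ with the map in (3), by \eqref{modt}. Hence $b$ is a unit. By (2) and Shapiro's lemma, $f_{M,\ell}([P]_M)=u\,[P]_{M\circ\ell}$ for a unit $u\in\Lambda_B$ which is independent of $P$ and $m$. Now take $\varepsilon$-limits.
\end{proof}

\section{Non-vanishing modulo $p$}\label{sec:base}

In this section $c=1$, and the datum is the constant one over $\Z/p^2$. We display the sign in the notation, put $\bar S_M^\varepsilon=\Sel_M(\F_p)$, and denote reduction modulo $\m$ by a bar. Global reciprocity shows that
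\begin{equation}\label{lower}
\text{if }\ell\nmid M\text{ and }v_\ell(\bar S^\varepsilon_M)\neq0,\quad\text{then }\bar S^\varepsilon_{M\ell}=\ker\big(v_\ell\mid\bar S_M^\varepsilon\big).
\end{equation}

\begin{theo}[Bertolini--Longo--Venerucci]\label{BLVbase}
Outside the exceptional case, $\dim\bar S_M^\varepsilon$ is even if and only if $M$ is definite. Moreover, if $\bar S_M^\varepsilon=0$ then $\lambda_M^\varepsilon$ is a unit.
\end{theo}

For $M$ definite, these statements are proved in Steps 6 and 4 of \cite[\S7.2]{BLV}. The parity for $M$ indefinite follows, since by \eqref{kernel} the parity changes whenever a prime is added.

\begin{lemma}\label{transfer}
Let $p$ be supersingular and inert, and let $M>1$ be indefinite. If $\bar\kappa_M^-$ has non-zero localisation at $p$, then $\bar\kappa_M^+\neq0$.
\end{lemma}

\begin{proof}
For $m=1,2$ let $y_m\in\EE_m/p$ be the localisation of $z_{M,m}$ modulo $p$. Call $y_m$ \emph{primitive} if it is represented by a point of $\hat E$ whose parameter is a uniformiser of $K_{m,p}$. The other points form a submodule of $\EE_m$ with quotient $\F_{p^2}$, which contains $\m\EE_m$. The module $\EE_1$ is cyclic over $\Lambda_O$ by Theorem \ref{points}, and the trace of $y_1$ is non-zero by assumption. So $y_1$ is primitive.

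It is enough to show that $y_2$ is primitive. Indeed, by Proposition \ref{classes}(4) the localisation of $\kappa_M^+$ is $bd^+$ for some $b\in\Lambda_O$. Then $y_2=bd_2$, so $b$ is a unit, and $d^+\notin\m\HH$.

We express $y_1$ and $y_2$ as values of a single power series. Let $\breve O$ be the ring of Witt vectors of $\bar\F_p$. Primitivity can be tested after extending scalars to $\breve O$, and it is preserved by $G_{\Q_p}$. Let $\mu=\mu_{p^2-1}/\mu_{p-1}$, a subgroup of $O^\times/\Z_p^\times$. By weak approximation there are ideles $a_1,\dots,a_{h_K}$, trivial at $p$, such that
\[
u_1P_{1,s-1}=\sum_i\sum_{\zeta\in\mu}\zeta a_i\,x(p^s)\qquad\text{for }s=2,3 .
\]
Pass to a Shimura curve $X'$ of sufficiently small level away from $p$, with its smooth model over $\Z_p$. Lift $x(1)$ to a point $x_0'$ of $X'$, and lift $x(p^s)$ to the corresponding quotient $x'_s$ of $x_0'$ by a cyclic $p^s$-isogeny. The Hecke translation by $a_i$ is a map $X'\to X_M(1)$ which sends $x_s'$ to $a_ix(p^s)$ for every $s$. Pull back the Kummer torsor of the Jacobian along these maps, add up, and push out along $\psi_M\bmod p$. We obtain a flat $E[p]$-torsor $\mathcal T$ over $X'/\Z_p$ such that $u_1y_{s-1}$ is the sum of the fibres of $\mathcal T$ at the Galois conjugates $\zeta x_s'$, for $\zeta\in\mu$.

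The reduction $\bar x$ of $x_0'$ is supersingular. By the Serre--Tate theorem, its formal neighbourhood $\mathrm{Spf}\,\breve O[\![X]\!]$ is the deformation space of a formal group of height two with an action of $O$, and $x_0'$ is the canonical lifting. The isogeny from $x_0'$ to $x_s'$ reduces to the $s$-th power of Frobenius. So, for a Frobenius lift $\varphi\in G_{\Q_p}$, the point $\varphi^{-s}x_s'$ lifts $\bar x$. The endomorphisms which lift to it are those of $\Z_p+p^sO$, so it is a quasi-canonical lifting of level $s$. By \cite[\S5]{Gr}, these liftings are permuted simply transitively by $O^\times/(\Z_p+p^sO)^\times$, acting either on the deformation space or as a Galois group. Moreover, their coordinates are uniformisers of their field of definition.

As $\mu$ has order $p+1$, we may choose $X$ so that $\mu$ acts on it linearly, necessarily through a faithful character. Let $X_s$ be the coordinate of $\varphi^{-s}x'_s$. Then $X_s^{p+1}$ is a uniformiser of $K_{s-1,p}\otimes_O\breve O$. The ring $\breve O[\![X]\!]$ is strictly henselian, so over it $\mathcal T$ is the Kummer torsor of a point $e(X)$ of $E$. We may take $e(X)$ in $\hat E$, because $E(\bar\F_p)$ is $p$-divisible. The sum of the $e(\zeta X)$ in $\hat E$ is invariant under $\mu$, so its parameter has the form
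\[
b_0+b_1X^{p+1}+b_2X^{2(p+1)}+\cdots,\qquad b_0\in p\breve O .
\]
Its value at $X_s$ represents $\varphi^{-s}(u_1y_{s-1})$. For both $s=2$ and $s=3$, this value is a uniformiser exactly when $b_1$ is a unit. As $y_1$ is primitive, so is $y_2$.
\end{proof}

\begin{theo}\label{base}
For every $\varepsilon$, if $\bar S_L^\varepsilon=0$ then $L$ is definite and $\lambda_L^\varepsilon$ is a unit.
\end{theo}

\begin{proof}
By Theorem \ref{BLVbase} we may assume that we are in the exceptional case. Let $\bar S^{\mathrm{str}}$ and $\bar S^{\mathrm{rel}}$ be the Selmer groups with the zero condition and with no condition at $p$. We have $\bar S_L^{\mathrm{str}}=0$. By Poitou--Tate duality, $\bar S_L^{\mathrm{rel}}$ then maps isomorphically onto a Lagrangian plane in the four-dimensional quadratic space $\HH/\m$. The Lagrangian planes $\bar\cF^+$ and $\bar\cF^-$ are vector spaces over $\F_{p^2}$. So their intersection has even dimension, and they belong to the same family. Hence $\dim\bar S_L^-\equiv\dim\bar S_L^+\pmod2$, and $L$ is definite.

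Choose $\ell$ with $v_\ell(\bar S_L^{\mathrm{rel}})\neq0$, and put $M=L\ell$. By global reciprocity $\partial_\ell$ vanishes on $\bar S_M^{\mathrm{str}}$, so $\bar S_M^{\mathrm{str}}\subset\bar S_L^{\mathrm{str}}=0$. Thus $\bar S_M^-$ injects into the plane $\bar\cF^-$. Its dimension is odd, hence equal to one. By \eqref{lower} there is $\ell'$ with $\bar S^-_{M\ell'}=0$. Theorems \ref{BLVbase} and \ref{rec} show that $\bar\kappa_M^-$ is a non-zero element of $\bar S_M^-$, so it is non-zero at $p$. By Lemma \ref{transfer}, $\bar\kappa_M^+\neq0$. Since $\bar S_L^+=0$, this class is ramified at $\ell$, and $\bar\lambda_L^+\neq0$ by Theorem \ref{rec}.
\end{proof}

\section{Proof of Theorem A}\label{sec:proofA}

\subsection{Passing to the limit}
Fix a deformed datum for each $n\geq2$, and put
\[
R_n=\Lambda_{B_n}/\omega_n,\qquad\bR=\Lambda[\![t]\!]=\varprojlim R_n .
\]
Fix a non-principal ultrafilter on the set of indices $n$. The words \emph{almost all} refer to it. Since the $R_n$ are finite, taking limits along the ultrafilter defines a ring homomorphism $\lim:\prod_nR_n\to\bR$.

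In this section a \emph{prime} $\ell$ is a sequence $(\ell_n)$ with $\ell_n$ admissible for $\rho_n$, and $M=(M_n)$ is a product of finitely many such primes which are distinct for each $n$. For $M$ definite put $\lambda_M=\lim\lambda_{M_n}$. For $M$ indefinite put $v_\ell(\kappa_M)=\lim v_{\ell_n}(\kappa_{M_n})$, and similarly for $\partial_\ell$. Theorem \ref{rec} gives
\begin{equation}\label{limrec}
f_{M,\ell}(\kappa_M)\doteq\lambda_{M\circ\ell}\qquad\text{in }\bR .
\end{equation}

A character $\chi$ of $G$ defines a map from $\bR$ onto the regular domain $\bR_\chi=\Z_p[\chi][\![\Gamma]\!][\![t]\!]$. The ring $\bR$ embeds in the product of the $\bR_\chi$. We say that $M$ is \emph{alive} at $\chi$ in the following cases: $M$ is definite and $\chi(\lambda_M)\neq0$; or $M$ is indefinite and $\chi(\lim\kappa_{M_n}(\sigma_n))\neq0$ in $\bR_\chi^2$, for some sequence $\sigma_n\in G_K$. Here we use the bases and the normalised cocycles of Section \ref{sec:adm}. The coordinates $v_\ell$ and $\partial_\ell$ are obtained by evaluating cocycles. So an indefinite $M$ is alive at $\chi$ as soon as $\chi(f_{M,\ell}(\kappa_M))\neq0$ for some $\ell$. Let $\Xi$ be the set of characters at which $1$ is alive.

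\subsection{The argument}
We divide it into six steps.

\subsubsection*{Step 1} There is a chain $1=M^0,M^1,\dots,M^j=L_0$, each term obtained from the preceding one by adding a prime, such that every $M^i$ is alive at every $\chi\in\Xi$, and $\bar S^\varepsilon_{L_{0,n}}=0$ for almost all $n$.

\begin{proof}
Let $M$ be the last term constructed, and suppose that $\bar S^\varepsilon_{M_n}$ contains some $x_n\neq0$ for almost all $n$. By Lemma \ref{detect}(1) there are a sign and elements $h_n$ with $v_{h_n}^\pm(x_n)\neq0$ for almost all $n$. If $M$ is definite, choose $\ell_n$ as in \eqref{cheb}. Then $M\ell$ is alive on $\Xi$ by \eqref{limrec}.

Let $M$ be indefinite and let $\chi\in\Xi$. As $\bR_\chi$ is a domain, there is an open ideal $\mathfrak a\subset\bR_\chi$ such that $(\gamma^2-1)\kappa_{M_n}$ is non-zero over $\bR_\chi/\mathfrak a$ for almost all $n$. By Lemma \ref{detect}(2), with the sign already chosen, there are $h_{\chi,n}$ such that $\chi(\lim v^\pm_{h_{\chi,n}}(\kappa_{M_n}))\neq0$. Replace $h_n$ by $h_n\prod_{\chi\in\Xi}h_{\chi,n}^{pb_\chi}$, with integers $b_\chi$. This does not change $v^\pm_{h_n}(x_n)$. For each $\chi\in\Xi$, the element $\chi(\lim v_{h_n}^\pm(\kappa_{M_n}))$ is a non-constant affine function of the $b$'s with values in a torsion-free group. So these elements can all be made non-zero at once. Choosing $\ell_n$ as in \eqref{cheb}, we again find that $M\ell$ is alive on $\Xi$.

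In both cases the dimension of the residual Selmer group drops by one, by \eqref{lower}. So the process stops.
\end{proof}

\subsubsection*{Step 2} We set up the matrices. Adjoin finitely many primes to $L_0$, so as to obtain $L$ with every $L_n$ large. For each $d\mid c$, apply Proposition \ref{matrix} over $R_n^{(d)}$. The set $I$ and the naming of the coordinates are the same for almost all $n$. Taking limits gives alternating matrices $\mathbb A^{(d)}$ over $\bR^{(d)}$, with their graphs $\mathcal P^{(d)}$ and their Pfaffians $\pi_M^{(d)}$ for $M\mid L$. We omit $(d)$ when $d=c$. The identities \eqref{isotropy} and \eqref{pfrec} remain valid.

Let $\chi$ have conductor $d$, and put $e_\chi=\prod_{q\mid c/d}\chi(e_q)$. Proposition \ref{classes}(1), Lemma \ref{conductor} and unique factorisation in $\bR_\chi$ give
\begin{equation}\label{descent}
\chi(\lambda_M)=e_\chi\,\chi(\lambda_M^{(d)}),\qquad\chi(\pi_M)\doteq e_\chi\,\chi(\pi_M^{(d)}).
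\end{equation}
Let $\fP_0$ be the kernel of $\bR\to\F_p[\![\Gamma]\!][\![t]\!]$. It contains all the minimal primes of $\bR$, and it is the only height one prime containing $p$. The purpose of the deformation is to ensure that
\begin{equation}\label{mu}
e_q\not\equiv0\pmod{\fP_0}\qquad\text{for all }q\mid c .
\end{equation}
Indeed, at a Kolyvagin prime $e_q\equiv\pm\big((1+t)-(1+t)^{-1}\big)$. At a split prime, $\phi_\fq$ has infinite order in $\Gamma$. At the other primes $e_q$ is a unit. In particular every $e_\chi$ is non-zero.

By Step 1 and \eqref{kernel}, $\pi_{L_0}^{(1)}$ is a unit. By Theorem \ref{base} and Proposition \ref{classes}(2), $L_0$ is definite and $\lambda_{L_0}^{(1)}$ is a unit. For the trivial character $\mathbf 1$ we get
\begin{equation}\label{core}
\mathbf 1(\lambda_{L_0})\doteq e_{\mathbf 1}\doteq\mathbf 1(\pi_{L_0}),\qquad\text{so that}\qquad\pi_{L_0}\notin\fP_0 .
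\end{equation}
It follows that $\#J(M)$ is even exactly when $M$ is definite.

We shall use the following fact twice.
\begin{quote}
$(\dagger)$ Let $M\mid L$ be indefinite, and assume that $\chi(\pi_{M\circ\ell})\neq0$ for some $\ell\mid L$. Then $\chi(\loc\,\kappa_M)$ is a multiple of $\chi(\loc\,\bp_M)$ over the fraction field of $\bR_\chi$.
\end{quote}
To see this, let $\mathcal E\in\bR$ be the product, over the primes $v\mid c$ of $K$, of the determinants of $\Fr_v-1$ and of $\Fr_v-\mathrm Nv$ on $\bW$. By the Weil bounds, $\chi(\mathcal E)\neq0$. By the inflation-restriction sequence for inertia, $\mathcal E$ kills the last term of \eqref{ext}. So $\mathcal E\kappa_{M_n}$ lifts to $\Sel_{M_n}(R_n)$, by Proposition \ref{classes}(4). In the limit, $\mathcal E\,\loc\,\kappa_M=\loc\,\xi$ for some $\xi\in\ker\mathbb A_{J(M)}$. The assumption implies that $\chi(\mathbb A_{J(M)})$ has corank one, so its kernel is spanned by $\chi(\bp_M)$. This proves $(\dagger)$.

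\subsubsection*{Step 3} Fix $\chi$. As $M$ runs over the divisors of $L$ with $\chi(\pi_M)\neq0$, the ratio $\chi(\lambda_M)/\chi(\pi_M)$ is constant up to $\bR_\chi^\times$.

\begin{proof}
Let $M\neq M'$ be two such divisors. Let $\Sigma$ be the set of primes dividing exactly one of them, and pick $\ell\in\Sigma$. Applying \eqref{isotropy} and \eqref{pfrec} to $\bp_{M\circ\ell}$ and $\bp_{M'\circ\ell}$ gives
\[
\sum_{\ell'\in\Sigma}\pm\,\pi_{M\circ\ell\circ\ell'}\cdot\pi_{M'\circ\ell\circ\ell'}=0 .
\]
The term $\ell'=\ell$ is non-zero at $\chi$. Hence there is $\ell'\neq\ell$ in $\Sigma$ such that $M''=M\circ\ell\circ\ell'$ has $\chi(\pi_{M''})\neq0$. Apply $(\dagger)$ to $M\circ\ell$, and compare the coordinates at $\ell$ and $\ell'$ using \eqref{pfrec} and \eqref{limrec}. This shows that the ratios for $M$ and $M''$ agree up to a unit. We conclude by induction on $\#\Sigma$.
\end{proof}

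\subsubsection*{Step 4} We have $\lambda_{L_0}\doteq\pi_{L_0}$ in $\bR$.

\begin{proof}
By \eqref{core}, $\pi_{L_0}$ is not a zero divisor. We first show that it divides $\lambda_{L_0}$. The ring $\bR$ is Cohen--Macaulay, so this can be checked at the height one primes $\fP$ containing $\pi_{L_0}$. By \eqref{core} again, $\fP\neq\fP_0$, and so $p\notin\fP$. Hence $\bR_\fP$ is a localisation of some $\bR_\chi$. Let $d$ be the conductor of $\chi$. The element $\tau=\prod_{q\mid d}(\sigma_q-1)$ is invertible at $\fP$, because $\chi(\tau)$ is a non-zero constant.

We claim that $\pi_M^{(d)}$ is invertible at $\fP$ for some $M\mid L$. Consider on $\mathcal P^{(d)}$ the linear forms $v_\ell$ and $\partial_\ell$ for $\ell\mid L$, together with the $\partial_i$ for $i\nmid L$. Over $R_n^{(d)}$, Lemma \ref{large} says that $\tau$ kills their common kernel. As this ring is self-injective, each $\tau x_j$ is a linear combination of these forms. This remains true in the limit. So, over the residue field of $\fP$, these forms have no common non-trivial zero.

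Choose $M$ for which the kernel of $\mathbb A^{(d)}_{J(M)}$ over this field is as small as possible. If it contained some $\xi\neq0$, then $f_{M,\ell}(\xi)\neq0$ for some $\ell\mid L$. By \eqref{isotropy} the kernel for $M\circ\ell$ would then be strictly smaller. This proves the claim.

For this $M$, \eqref{descent} shows that $\chi(\pi_M)\neq0$ and that $\chi(\lambda_M)/\chi(\pi_M)$ lies in $\bR_\fP$. By Step 3 the same holds for $L_0$. Thus $\lambda_{L_0}=w\,\pi_{L_0}$ with $w\in\bR$. By \eqref{core}, $\mathbf 1(w)$ is a unit. Since $\bR$ is local, so is $w$.
\end{proof}

\subsubsection*{Step 5} There is $u\in\bR^\times$ such that $\lambda_1=u\,\pi_1$ in the definite case, and $\loc\,\kappa_1=u\,\loc\,\bp_1$ in the indefinite case.

\begin{proof}
We go back along the chain of Step 1. For each term $M$ we find $u_M\in\bR^\times$ such that $\lambda_M=u_M\pi_M$, respectively $\loc\,\kappa_M=u_M\,\loc\,\bp_M$, at every $\chi\in\Xi$. For $L_0$ this is Step 4. Assume it for the term $M\ell$ following $M$.

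If $M$ is definite, apply $\partial_\ell$ and use \eqref{pfrec} and \eqref{limrec}. If $M$ is indefinite, the same two formulas give a unit $u_M$ such that $v_\ell(\kappa_M)=u_M\,v_\ell(\bp_M)$ at every $\chi\in\Xi$. Both sides are non-zero there, because $M\ell$ is alive on $\Xi$. So $(\dagger)$ applies, and the factor of proportionality is $\chi(u_M)$.

Now let $\chi\notin\Xi$. By Steps 3 and 4, $\chi(\lambda_M)=0$ implies $\chi(\pi_M)=0$ for every definite $M\mid L$. In the definite case this gives $\chi(\lambda_1)=\chi(\pi_1)=0$. In the indefinite case $\chi(\loc\,\kappa_1)=0$. Hence $\chi(\lambda_\ell)=\chi(\pi_\ell)=0$ for all $\ell\mid L$, and so $\chi(\loc\,\bp_1)=0$. Thus the identity with $u=u_1$ holds at every character, and therefore in $\bR$.
\end{proof}

\subsubsection*{Step 6} We conclude by setting $t=0$. Let $A$ be the reduction of $\mathbb A_{J(1)}$ modulo $t$. Its size $k$ has the required parity by Step 2. Let $D$ be a $\Lambda$-module of finite order. For almost all $n$, \eqref{kernel} is an isomorphism
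\begin{equation}\label{final}
\Sel_1(D)\cong\ker(A:D^k\to D^k).
\end{equation}
There are only finitely many such isomorphisms, so one of them occurs for almost all $n$. The isomorphisms selected in this way are functorial in $D$. Taking $D=\Lambda/\mathfrak a$ and $D=(\Lambda/\mathfrak a)^\vee$, and passing to the limit, identifies $\mathfrak{Sel}^\varepsilon(F_\infty)$ with $\ker A$ and $\mathfrak X^\varepsilon(F_\infty)$ with $\mathrm{coker}\,A^t=\mathrm{coker}\,A$.

In the definite case, Step 5 and Proposition \ref{classes}(2) give $\cL^\varepsilon\doteq\Pf(A)$. In the indefinite case they give $u\in\Lambda^\times$ with the following property. For each open ideal $\mathfrak a$, the class $\kappa^\varepsilon$ and the class corresponding to $u\cdot\pf(A)$ have the same localisations modulo $\mathfrak a$ at the primes dividing $L_n$, for almost all $n$. By Lemma \ref{large} the two classes agree modulo every $\mathfrak a$, so they are equal. This completes the proof of Theorem A. \qed

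\section{Proof of Theorems B and C}

\subsection{Proof of Theorem B}
We use the constant datum. Let $C^{\mathrm{imp}}$ be the variant of $C_1$ with no condition at $c$. It computes $\Sel_1^{\mathrm{imp}}$. By Lemma \ref{perfect} and the remarks following it, the Fitting ideal of $\Sel_\varepsilon^{\mathrm{imp}}(F_\infty)^\vee$ is generated by an element $\delta^{\mathrm{imp}}\in\Lambda$ which reduces to $\delta(C^{\mathrm{imp}})$ in every finite quotient. The quotient $C^{\mathrm{imp}}/C_1$ is the direct sum of the cochain complexes of the $\bV_q^-$ over $\Q_q$. We may ignore the inert primes which are not Kolyvagin primes, since for them this complex is acyclic and $e_q=e_q^*$.

If $q$ splits, put $v=\fq$ and $Y=\bV_q^-$. If $q$ is a Kolyvagin prime, put $v=q\mathcal O_K$ and $Y=T^{\Fr_q=\alpha_q}\otimes\Lambda(\Psi^{-1})$. In both cases the complex at $q$ computes the cohomology of $Y$ over $K_v$. The cohomology of inertia is computed by $\sigma_q-1:Y\to Y$. Frobenius acts on the first term by $\Fr_v$ and on the second by $\mathcal N_q^{-1}\Fr_v$, where $\mathcal N_q=1+\sigma_q+\dots+\sigma_q^{\mathrm Nv-1}$ is a unit. Multiplicativity of $\delta$, used as in Lemma \ref{conductor}, and Theorem A give
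\begin{equation}\label{imp}
\delta^{\mathrm{imp}}\prod_q\det(\Fr_v-1\mid Y)\ \doteq\ (\cL^\varepsilon)^2\prod_q\det(\Fr_v-\mathcal N_q\mid Y).
\end{equation}
By the Weil bounds, none of these determinants is a zero divisor.

Let $\chi$ be a character of $G$. If $\chi$ is ramified at $q$, then $\chi(\mathcal N_q)=1$ and the two determinants at $q$ agree. Otherwise $\chi(\mathcal N_q)=\mathrm Nv$, and a direct calculation gives, at $\chi$,
\[
\frac{\det(\Fr_v-\mathrm Nv\mid Y)}{\det(\Fr_v-1\mid Y)}=\epsilon_K(q)\,q\cdot\frac{e_q^*}{e_q}.
\]
The element $1+\frac{\epsilon_K(q)q-1}{\#G(q)}\nu_q$ is a unit of $\Lambda$. It takes the value $1$ in the first case and $\epsilon_K(q)q$ in the second.

If $\chi$ has conductor $d$, then $\chi(\cL^{\varepsilon,(d)})$ does not depend on the orientation, because $\chi$ kills the terms of smaller conductor in \eqref{regularise}. Proposition \ref{classes}(1) therefore gives
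\[
\chi(\cL^{\varepsilon*})=\chi(\cL^\varepsilon)\prod_{q\mid c/d}\chi(e_q^*)/\chi(e_q).
\]
Combining these formulas with \eqref{imp}, we obtain $\delta^{\mathrm{imp}}\doteq\cL^\varepsilon\cL^{\varepsilon*}$ in $\Lambda$. For the statement over $F$, choose a non-exceptional $\varepsilon$, reduce modulo $\omega_0$, and use Propositions \ref{atp} and \ref{classes}(3). \qed

\subsection{Proof of Theorem C}
Choose a non-exceptional $\varepsilon$, and let $A_0$ be the reduction of $A$ modulo $\omega_0$. By \eqref{final}, $\mathfrak{Sel}(F)$ and $\mathfrak X(F)$ are the kernel and the cokernel of $A_0$ on $\Z_p[G]^k$. By Theorem A and Proposition \ref{classes}(3), $y_F\doteq\pf(A_0)$. The quotient $\Z_p[G]^k/\ker A_0$ is free over $\Z_p$, so every $\Z_p[G]$-linear form on $\ker A_0$ extends to $\Z_p[G]^k$. Hence the ideal of values $f(y_F)$ is generated by the entries of $\pf(A_0)$. Up to sign, the minors of $A_0$ of size $k-1$ are the products of two of these entries. This proves the theorem. \qed

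\end{document}
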